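# Where Fermionization Ends and Crystallization Begins for Any Number of Trapped Dipolar Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipolar bosons on a line fermionize when their repulsion $g/|x|^3$ is weak and crystallize when it is strong. In a harmonic trap the two regimes have been told apart by few-body numerics and by uncontrolled large-$N$ approximations. We locate the boundary rigorously, with estimates uniform in $g$ and in the particle number $N$. The spread of the density is comparable to $\max(N^{1/2},g^{1/5}N^{3/5})$ for all $N$ and $g$. The spread does not, however, decide whether the density splits. All $N$ peaks become narrow compared with their spacing if and only if $gN^{3/16}\to\infty$. The peaks in the bulk do so already if and only if $g\gg N^{-1/2}(\ln N)^{5/2}$. At the bulk threshold the density converges to a theta function, which gives the exact contrast of the peaks. Finally, a large crystal is not $N$-fold fragmented: its $N$ leading natural orbitals hold a vanishing fraction of the particles. The proofs place the covariance matrix of the exact ground state between those of two harmonic chains.

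## I. Introduction

Repulsive bosons in one dimension can avoid each other in two ways. With an impenetrable contact interaction they acquire the density of free fermions [1]. With a strong dipolar interaction they localize near the sites of a chain [2,3]. In a trap, both mechanisms produce $N$ maxima in the density.

Bera *et al.* [4] compared the two situations numerically for up to six bosons. They proposed three signatures of the crystal: a spread that grows as a power of $g$, isolated density peaks, and $N$ equally occupied natural orbitals. Their fits gave exponents of about $0.16$ for the spread and $0.277$ for the energy.

Analytical work covers two limits. For fixed $N$ and $g\to\infty$, Kościk's harmonic approximation gives positions proportional to $g^{1/5}$ and the natural occupations [5,6]. He observed numerically that $N$ orbitals describe the crystal less well as $N$ grows [6]. For large $N$, the local density approximation gives the coarse-grained profile and identifies $g^2N$ as its control parameter [7,8]. Luttinger liquid theory [9,10] predicts density oscillations of relative size $N^{-K}$, where $K$ is the Luttinger parameter [11]. None of these approaches controls its error when $N$ and $g$ vary together. Logarithmic position fluctuations are proved for the solvable free-fermion case [12].

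Here we determine the spread, the spacings and the splitting from the exact ground state, for all $N$ and $g$. In the bulk we prove the local density and Luttinger liquid predictions, with their constants, whenever $g^2N\to\infty$. To our knowledge these are the first such proofs for this model. We have not found the edge threshold $N^{-3/16}$ or the decay of the leading occupations in earlier work.

Our starting point is due to Brascamp and Lieb [13,14]. They used log-concavity in the ordered sector to prove crystallization of one-dimensional quantum jellium; see also [15], and [16] for a recent use with contact interactions. In jellium the background supplies the convexity needed. For dipoles it must come from the pair potential, whose curvature vanishes at large distances and diverges at small ones. We handle this by averaging the equation for the Hessian of $-\ln\psi$ and for its inverse. Such equations are familiar from maximum-principle arguments [17]. Related convexity methods have been applied to classical Riesz gases [18].

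Section II defines the model and Sec. III gives the method. Section IV states and discusses the results, and Sec. V concludes. The remaining proofs are in Appendices A–E.

## II. Hamiltonian and densities

In oscillator units,
$$
H=-\tfrac12\Delta+V,\qquad V=\tfrac12\sum_i x_i^2+\sum_{i<j}\frac{g}{|x_i-x_j|^3},\qquad N\ge2,\quad g>0 .
$$
This is the model of [5–7]. It is the dipolar model of [4] without the short-range cut-off. Its limit $g\to0$ is the Tonks–Girardeau gas, so it contains both regimes.

States of finite energy vanish when two particles meet. The bosonic ground state is therefore the symmetric extension of the positive Dirichlet ground state $\psi=e^{-u}$ on $D=\{x_1<\dots<x_N\}$. We normalize $\psi$ on $D$, call its energy $E$, and write $\langle\cdot\rangle$ for averages with weight $\psi^2$.

The $k$th particle has density $\rho_k$, mean $y_k$ and variance $\sigma_k^2$. The one-body density is $\rho=\sum_k\rho_k$, and $y_N$ measures its spread. Reflection gives $y_{N+1-k}=-y_k$ and $\sigma_{N+1-k}=\sigma_k$. For $i<j$ and $1\le k<N$, put
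$$
r_{ij}=x_j-x_i,\quad r_k=r_{k,k+1},\quad b_k=\langle r_k\rangle,\quad k_*=\min(k,N-k).
$$
We measure splitting by the squared Lindemann ratio and by a contrast like that of [4],
$$
\Lambda_k=\frac{\sigma_k^2}{b_k^2},\qquad \mathcal V_k=\frac{\rho_{\max}-\rho_{\min}}{\rho_{\max}+\rho_{\min}},
$$
where the extrema are taken over $[y_k,y_{k+1}]$. We call the splitting *complete* when $\max_k\Lambda_k\to0$.

The natural occupations $\lambda_1\ge\lambda_2\ge\dots$ are the eigenvalues of the one-body density matrix $\rho^{(1)}$, which has trace $N$. The results involve the scales
$$
L=\max\big(N^{1/2},\,g^{1/5}N^{3/5}\big),\qquad q_k=g^{-3/8}(k_*L)^{-1/8}.
$$
We write $\zeta=\zeta(3)$. The signs $\lesssim$ and $\asymp$ denote one- and two-sided bounds with constants independent of $N$, $g$ and $k$. Where $k/N\to s$ is assumed, the constants may depend on $s$. The sign $\sim$ means that the ratio tends to one.

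## III. Method

Let $\delta_i$ be the unit vectors of $\mathbb R^N$. Put $e_k=\delta_{k+1}-\delta_k$ and $\Pi_{ij}=(\delta_j-\delta_i)(\delta_j-\delta_i)^T$. On $D$,
$$
W:=\operatorname{Hess}V=1+\sum_{i<j}12g\,r_{ij}^{-5}\,\Pi_{ij}.
$$
Let $A=\operatorname{Hess}u$. Because $V-|x|^2/2$ is convex on $D$, so is $u-|x|^2/2$ [14]. Thus $A\ge1$, and every linear function of $x$ has a log-concave law.

We use the following standard properties of a log-concave variable $\xi$ with mean $\bar\xi$ and variance $\sigma^2$ (see, e.g., [19]):

- Its density is at most $C\sigma^{-1}e^{-c|\xi-\bar\xi|/\sigma}$.
- $\Pr(\xi\ge\bar\xi)\ge1/e$.
- If $\xi>0$, then $\langle\xi^p\rangle\le p!\,\bar\xi^{\,p}$ for integers $p\ge1$.

The operator $\mathcal L=-\frac12\Delta+\nabla u\cdot\nabla$ satisfies $\langle f\mathcal Lh\rangle=\frac12\langle\nabla f\cdot\nabla h\rangle$. Appendix A justifies all integrations by parts. The Schrödinger equation reads $V-E=\frac12|\nabla u|^2-\frac12\Delta u$. Differentiating it once and twice gives
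$$
\nabla V=\mathcal L\nabla u,\qquad W=A^2+\mathcal LA. \tag{1}
$$
Define two harmonic chains by
$$
W^+=1+\sum_{i<j}12g\langle r_{ij}^{-5}\rangle\Pi_{ij},\qquad W^-=1+\sum_{i<j}\frac{12g}{\langle r_{ij}^{5}\rangle}\Pi_{ij}.
$$

**Lemma 1.** *The covariance matrix $\Gamma$ of $x$ satisfies*
$$
\tfrac12(W^+)^{-1/2}\le\tfrac12\langle A\rangle^{-1}\le\Gamma\le\tfrac12(W^-)^{-1/2}. \tag{2}
$$

*Proof.* Averaging (1) gives $\langle A\rangle^2\le\langle A^2\rangle=W^+$. The square root is operator monotone, which gives the first inequality. The second is the Cramér–Rao inequality: $\langle x\,(2\nabla u)^T\rangle=1$, and $2\nabla u$ has covariance $2\langle A\rangle$.

For the third, put $B=A^{-1}$. The Brascamp–Lieb variance inequality [14] gives $\Gamma\le\frac12\langle B\rangle$. By (1),
$$
\mathcal LB=-B(\mathcal LA)B-\sum_iB(\partial_iA)B(\partial_iA)B\le1-BWB .
$$
Hence $\langle BWB\rangle\le1$. For constant vectors $v,w$, the Cauchy–Schwarz inequality now gives
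$$
w\cdot\langle B\rangle v=\big\langle W^{-1/2}w\cdot W^{1/2}Bv\big\rangle\le\big(w\cdot\langle W^{-1}\rangle w\big)^{1/2}|v| .
$$
Thus $\langle B\rangle^2\le\langle W^{-1}\rangle$. Finally, Thomson's principle states that
$$
v\cdot W^{-1}v=\min\Big\{|h|^2+\sum_{i<j}\frac{r_{ij}^5}{12g}\theta_{ij}^2\ :\ v=h+\sum_{i<j}\theta_{ij}(\delta_j-\delta_i)\Big\}.
$$
The mean of a minimum is at most the minimum of the means, so $\langle W^{-1}\rangle\le(W^-)^{-1}$. Taking square roots finishes the proof. ∎

We have $W^-\ge1$ and $W^-\ge12g\langle r_k^5\rangle^{-1}e_ke_k^T$. Therefore
$$
\sigma_k^2\le\tfrac12,\qquad \operatorname{Var}r_k\le\tfrac12|e_k|\big(e_k\cdot(W^-)^{-1}e_k\big)^{1/2}\lesssim(b_k^5/g)^{1/2}. \tag{3}
$$
The formula $M^{-1/2}=\frac2\pi\int_0^\infty(M+\omega^2)^{-1}d\omega$ turns (2) into
$$
\frac1\pi\int_0^\infty G_k^+\,d\omega\le\sigma_k^2\le\frac1\pi\int_0^\infty G_k^-\,d\omega,\qquad G_k^\pm(\omega)=\max_{f\ne0}\frac{f_k^2}{f\cdot(W^\pm+\omega^2)f}. \tag{4}
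$$

The spring constants of $W^\pm$ are still unknown. We obtain them from the balance of forces across one gap. Let $\nu_k$ be the vector with components $\mathbf 1_{j>k}-(N-k)/N$, and put
$$
X_k=\nu_k\cdot x=\frac1N\sum_{i\le k<j}r_{ij},\qquad S_k=\sum_{i\le k<j}r_{ij}^{-4}.
$$
Note that $X_k\ge|\nu_k|^2r_k>0$. Since $\nu_k\cdot\nabla V=X_k-3gS_k$, Eq. (1) gives
$$
\big\langle\varphi(r_k)(X_k-3gS_k)\big\rangle=\tfrac12\big\langle\varphi'(r_k)\,e_k\cdot A\nu_k\big\rangle . \tag{5}
$$
We shall use $\varphi=1$, $1/r$ and $r$.

## IV. Fermionization and crystallization

### A. Fermionization

**Theorem 1.** *For all $N\ge2$, $g>0$ and $1\le k<N$,*
$$
y_N\asymp L,\qquad E\asymp NL^2,\qquad b_k\asymp\max\Big\{\Big(\frac g{k_*L}\Big)^{1/4},\ (k_*L)^{-1/3}\Big\},
$$
*and $\Lambda_k\gtrsim\min(1,q_k^2)$.*

For $g^2N\le1$, the spread, the energy and all spacings have their free-fermion orders of magnitude. For $g^2N\ge1$, the spread and the energy have the classical exponents $1/5$ and $2/5$ in $g$. The smaller values in [4] come from fits over a finite range of couplings.

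The last bound is local. Wherever $q_k\ge1$, the width of a peak is at least a fixed fraction of the spacing, so the splitting is incomplete there.

### B. Crystallization

**Theorem 2.** *If $q_k\le1$, then*
$$
\sigma_k^2\asymp\frac{\ln(2k_*)}{k_*^{5/8}N^{3/8}},\qquad \Lambda_k\asymp q_k\ln(2k_*).
$$

This covers every particle up to the ends of the chain. In the bulk we also obtain the constants. Let
$$
R=(8\zeta)^{1/5}\Big(\int_{-1}^1(1-t^2)^{1/3}dt\Big)^{-3/5},
$$
and define $Y(s)$ by $s=\int_{-R}^{Y(s)}[(R^2-t^2)/8\zeta]^{1/3}dt$.

**Theorem 3.** *Let $N\to\infty$, $g^2N\to\infty$ and $k/N\to s\in(0,1)$. Put $K=\pi(b_k/12\zeta g)^{1/2}$.*

*(a) $y_N/L\to R$, $\ y_k/L\to Y(s)$ and $Nb_k/L\to Y'(s)$. In particular, $K\sim\pi\,(Y'(s)/12\zeta)^{1/2}(g^2N)^{-1/5}$.*

*(b) $\Lambda_k\sim K\ln N/2\pi^2$, and the density of $(x_k-y_k)/\sigma_k$ converges uniformly to the standard Gaussian.*

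*(c) If $K\ln N\to\tau\in(0,\infty)$, then, locally uniformly in $t$,*
$$
b_k\,\rho(y_k+tb_k)\to\sum_{m\in\mathbb Z}e^{-\tau m^2}\cos2\pi mt,\qquad
\mathcal V_k\to\frac{\sum_{m\ \rm odd}e^{-\tau m^2}}{\sum_{m\ \rm even}e^{-\tau m^2}} .
$$
*If $K\ln N\to0$, then $\mathcal V_k\to1$. If $K\ln N\to\infty$, then $\mathcal V_k\to0$.*

Part (a) is the profile of the local density approximation [7,8]. The harmonics in (c) have amplitudes $N^{-m^2K}$, as Luttinger liquid theory predicts. Their prefactors are equal to one in this limit.

### C. Separating the two regimes

**Corollary 1.** *Consider any sequence of pairs $(N,g)$.*

*(a) The splitting is complete if and only if $gN^{3/16}\to\infty$. In that case $\Lambda:=\max_k\Lambda_k\asymp(gN^{3/16})^{-2/5}$, and $1-\mathcal V_k\lesssim e^{-c/\sqrt\Lambda}$ for every $k$.*

*(b) If $k/N\to s\in(0,1)$, then $\Lambda_k\to0$ if and only if $gN^{1/2}(\ln N)^{-5/2}\to\infty$.*

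For large $N$ there are thus four regimes.

| Coupling | Spread | Splitting |
|---|---|---|
| $g\lesssim N^{-1/2}$ | $N^{1/2}$ | incomplete everywhere |
| $N^{-1/2}\ll g\ll N^{-1/2}(\ln N)^{5/2}$ | $g^{1/5}N^{3/5}$ | bulk contrast tends to zero |
| $N^{-1/2}(\ln N)^{5/2}\ll g\lesssim N^{-3/16}$ | $g^{1/5}N^{3/5}$ | isolated peaks in the bulk, incomplete at the ends |
| $g\gg N^{-3/16}$ | $g^{1/5}N^{3/5}$ | complete |

In the second row the spread follows the crystalline power law, while the bulk density has no visible peaks. The first two signatures of [4] are therefore not equivalent. The last row includes every fixed $g>0$ as $N\to\infty$.

The third signature fails for large crystals.

**Corollary 2.** *Fix $\epsilon>0$, and let $N\to\infty$ with $g\ge N^{-3/16+\epsilon}$. Then the splitting is complete, but*
$$
\frac1N\sum_i\lambda_i^2\lesssim(\ln N)^{-1/2},\qquad \frac1N\sum_{i\le N}\lambda_i\lesssim(\ln N)^{-1/4}.
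$$

The peak of a particle is broadened by long-wavelength phonons, whereas its coherence length is set by its neighbours. Each site therefore needs a growing number of orbitals. This proves that the trend observed in [6] continues without bound.

## V. Conclusions

The spread of trapped dipolar bosons, the splitting of their bulk density and the splitting at their ends set in at three different couplings. These are $N^{-1/2}$, $N^{-1/2}(\ln N)^{5/2}$ and $N^{-3/16}$. The contrast in Theorem 3 depends only on $K\ln N$ and can be read from the one-body density.

The results have two limitations. First, the proofs use the convexity of $1/r^3$ and do not cover a fixed short-range cut-off such as the one in [4]. Second, the constants in Theorems 1 and 2 are not optimized, and logarithmic effects develop slowly. For example, $k^{-1/8}\ln2k$ peaks near $k=1500$, so the edge and bulk criteria separate only in very long chains.

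## Appendix A: Regularity and signs

**Integration by parts.** Constants in this paragraph may depend on $N$ and $g$. Let $\Theta=1+|x|+\sum_kr_k^{-1}$. For bounded Lipschitz $\chi$,
$$
\langle\chi^2(V-E)\rangle\le\big(\chi\psi,(H-E)\chi\psi\big)=\tfrac12\langle|\nabla\chi|^2\rangle . \tag{6}
$$
Take $\chi=\min(\Theta,T)^p$. Since $|\nabla\ln\Theta|^2=o(V)$ as $\Theta\to\infty$, letting $T\to\infty$ shows that all moments of $\Theta$ are finite.

On a ball of radius $c\,\Theta(x)^{-3/2}$ about $x$, the rescaled Schrödinger equation has bounded smooth coefficients. Harnack's inequality and interior estimates then bound every derivative of $u$ by a power of $\Theta$. The same holds for $B$, because $A\ge1$. Cutting off at large $\Theta$ therefore produces no boundary terms.

**Signs of $A$.** The function $\mathbf 1_De^{-tV}$ and the heat kernel are log-supermodular, that is, $f(x\vee x')f(x\wedge x')\ge f(x)f(x')$. Products and marginals preserve this property [20]. Apply Trotter's formula to a Gaussian and let the imaginary time tend to infinity. It follows that $\psi$ is log-supermodular, so $A_{ij}\le0$ for $i\ne j$.

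The centre of mass separates, so the rows of $A$ sum to one. Hence
$$
A=1+\sum_{i<j}c_{ij}\Pi_{ij},\qquad c_{ij}\ge0. \tag{7}
$$

## Appendix B: Proof of Theorem 1

**Pressure.** Let $P_k=\langle X_k\rangle=\sum_{j>k}y_j$, with $P_0=P_N=0$. Then
$$
P_{k+1}-2P_k+P_{k-1}=-b_k. \tag{8}
$$
So $P$ is concave, and $P_l\le(1+|l-k|)P_k$. Define
$$
a_k=(g/P_k)^{1/4},\qquad \mu_k=a_k^{-5}(1+a_k/g)=(P_k/g)^{5/4}+P_k/g^2 .
$$
Equation (5) with $\varphi=1$ gives
$$
\langle S_k\rangle=\tfrac13a_k^{-4}. \tag{9}
$$
In particular $\langle r_k^{-4}\rangle\le a_k^{-4}$. Hence $b_k\ge a_k$ and $|\nu_k|^2\le P_k/b_k\le ga_k^{-5}$.

**Small gaps.** Let $M=\max_l\langle r_l^{-5}\rangle/\mu_l$, which is finite. Throughout, $n=j-i$. At most $n$ pairs of length $n$ satisfy $i\le k<j$. For such a pair, Jensen's inequality gives $r_{ij}^{-p}\le n^{-p-1}\sum_{l=i}^{j-1}r_l^{-p}$, and each of these $l$ has $P_l\le nP_k$. Thus
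$$
\langle r_{ij}^{-4}\rangle\le n^{-3}a_k^{-4},\qquad \langle r_{ij}^{-5}\rangle\le Mn^{-15/4}\mu_k. \tag{10}
$$
It follows that $\langle|A\nu_k|^2\rangle=\nu_k\cdot W^+\nu_k\lesssim(1+M)g\mu_k$. Equation (5) with $\varphi=1/r$ and the Cauchy–Schwarz inequality now give
$$
\big|3g\langle S_k/r_k\rangle-\langle X_k/r_k\rangle\big|\lesssim a_k^{-2}\big[(1+M)g\mu_k\big]^{1/2}. \tag{11}
$$
Since $\langle X_k^2\rangle\le2P_k^2$, we have $\langle X_k/r_k\rangle\lesssim P_k/a_k\le g\mu_k$. Also $a_k^{-2}\le(g\mu_k)^{1/2}$ and $S_k/r_k\ge r_k^{-5}$. Therefore $M\lesssim(1+M)^{1/2}$, and so $M\lesssim1$.

**Large gaps.** We drop the index $k$. Put $t=b/4$. Let $\chi(r)$ be $0$ for $r\le2t$, $1$ for $r\ge b$, and linear in between. On its support $X\ge2t|\nu|^2$, so
$$
V(x-t\nu)-V(x)\le-\tfrac34tX+48gtS .
$$
The trial state $(\chi\psi)(x+t\nu)$ has energy at least $E$. With the identity in (6), this gives
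$$
\tfrac34t\langle\chi^2X\rangle\le4b^{-2}+48gt\langle\chi^2S\rangle .
$$
Let $\sigma_X^2$ be the variance of $X$. For $\epsilon\le\frac12$, the density bound and Chebyshev's inequality give
$$
\Pr(X\le\epsilon P)\lesssim\min(\epsilon P/\sigma_X,\ \sigma_X^2/P^2)\le\epsilon^{2/3}.
$$
Together with $\Pr(r\ge b)\ge1/e$, this shows that $\langle\chi^2X\rangle\gtrsim P$. By (10),
$$
\langle\chi^2S\rangle\lesssim\sum_nn\min(b^{-4},n^{-3}a^{-4})\le b^{-1}a^{-3}\sum_nn^{-5/4}.
$$
Hence $P\lesssim b^{-3}+Pa/b$. This means
$$
b_k\lesssim\ell_k:=\ell(P_k),\qquad \ell(P)=\max\{(g/P)^{1/4},P^{-1/3}\}.
$$

**Kinetic energy.** Equation (5) with $\varphi=r$ gives $\langle e_k\cdot A\nu_k\rangle\le2\langle r_kX_k\rangle\le4b_kP_k$. By (7),
$$
e_k\cdot A\nu_k=1+\sum_{j>k}c_{kj}+\sum_{i\le k}c_{i,k+1}.
$$
Thus $A_{kk}\le e_k\cdot A\nu_k+e_{k-1}\cdot A\nu_{k-1}$, where the last term is absent for $k=1$. Hence $\langle A_{kk}\rangle\lesssim\ell_kP_k$.

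By (2), both $\sigma_k^2$ and $\operatorname{Var}r_k$ are at least $1/(2\langle A_{kk}\rangle)$. Since $\operatorname{Var}r_k\le b_k^2$, we get $b_k^2\gtrsim1/(\ell_kP_k)$. Combined with $b_k\ge a_k$, this proves
$$
b_k\asymp\ell_k,\qquad \Lambda_k\gtrsim\frac1{\ell_k^3P_k}=\min(1,a_k/g). \tag{12}
$$

**Spread.** Let $Q=P_{\lfloor N/2\rfloor}=\max_kP_k$. Concavity gives $2k_*Q/N\le P_k\le k_*y_N$. Solving (8) and using (12), we find
$$
Q\gtrsim\sum_kk_*b_k\gtrsim N^2\ell(Q),\qquad
y_N=\tfrac12\sum_kb_k\lesssim\ell(Q)\sum_k(N/k_*)^{1/3}\lesssim N\ell(Q).
$$
Since $Q\le Ny_N$, it follows that $Q\asymp Ny_N\asymp N^2\ell(Q)$. The solution is $Q\asymp NL$. Therefore
$$
y_N\asymp L,\qquad P_k\asymp k_*L,\qquad a_k/g\asymp q_k^2 .
$$
With (12), this proves the claims on $b_k$ and $\Lambda_k$.

**Energy.** Equation (1) gives the virial identity $2E_{\rm kin}+3E_{\rm int}=\langle|x|^2\rangle$. Hence $E\asymp\langle|x|^2\rangle=\sum_k(y_k^2+\sigma_k^2)$. This sum is $\asymp NL^2$, because $\sum_k|y_k|=2Q$, $|y_k|\le y_N$ and $\sigma_k^2\le\frac12$. ∎

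## Appendix C: Proof of Theorem 2

The condition $q_k\le1$ forces $g^2N\ge1$, so $L=g^{1/5}N^{3/5}$. Then
$$
ga_l^{-5}\asymp\kappa_l:=l_*^{5/4}N^{3/4}.
$$
Put $\omega_1=\sqrt{\kappa_k}/k_*\ge1$, $\omega_2=\sqrt{\kappa_k}$ and $d_l=f_{l+1}-f_l$.

**Lower bound.** From $(f_j-f_i)^2\le n\sum_{l=i}^{j-1}d_l^2$ and (10),
$$
f\cdot W^+f\le|f|^2+\sum_l\kappa_l^+d_l^2,\qquad
\kappa_l^+:=12g\sum_{i\le l<j}n\langle r_{ij}^{-5}\rangle\lesssim g\mu_l. \tag{13}
$$
For $|l-k|\le k_*$ we have $g\mu_l\lesssim\kappa_k$. The test function $f_l=(1-|l-k|/h)_+$, with $1\le h\le k_*$, therefore gives
$$
G_k^+\gtrsim\big[(1+\omega^2)h+\kappa_k/h\big]^{-1}.
$$
For $\omega_1\le\omega\le2\omega_2$, choose $h=\max(1,\omega_2/\omega)$. Then $G_k^+\gtrsim1/(\omega\sqrt{\kappa_k})$, and (4) gives $\sigma_k^2\gtrsim\ln(2k_*)/\sqrt{\kappa_k}$.

**Upper bound.** By reflection, $G_k^-=G_i^-$ for some $i\in\{k_*,k_*+1\}$ with $i\le(N+1)/2$. Let $h$ be an integer with $1\le h\le\lceil N/4\rceil$. The gaps $i\le l\le i+h-2$ satisfy $l_*\ge l/3$. They therefore have $q_l\lesssim1$, and their springs in $W^-$ are $\gtrsim\kappa_l$.

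Compare $f_i$ with the average of $f$ over the sites $i,\dots,i+h-1$. The Cauchy–Schwarz inequality gives
$$
G_k^-\lesssim\frac1{h(1+\omega^2)}+\sum_{l=i}^{i+h-2}\frac1{\kappa_l}\lesssim\frac1{h(1+\omega^2)}+\frac{\min(h-1,k_*)}{\kappa_k}. \tag{14}
$$
We use this in three ranges:

- For $\omega\le\omega_1$, take $h=\lceil N/4\rceil$. Then $G_k^-\lesssim k_*/\kappa_k$.
- For $\omega_1\le\omega\le\omega_2$, take $h=\lceil\omega_2/4\omega\rceil$. Then $G_k^-\lesssim1/(\omega\sqrt{\kappa_k})$.
- For $\omega\ge\omega_2$, use $G_k^-\le\omega^{-2}$.

Integration gives $\sigma_k^2\lesssim\ln(2k_*)/\sqrt{\kappa_k}$. Finally, $b_k^2\sqrt{\kappa_k}\asymp1/q_k$, which gives the claim on $\Lambda_k$. ∎

## Appendix D: Proof of Theorem 3

Here $q_k\to0$. Each limit below holds along every admissible sequence $k$. It is therefore uniform for $k/N$ in compact subsets of $(0,1)$.

**Local spacing.** By (3), $\operatorname{Var}r_k/b_k^2\lesssim q_k\to0$. The moment bounds then give $r_k/b_k\to1$ in every $L^p$ with $p<\infty$.

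Pass to a subsequence along which $b_{k+l}/a_k\to\beta_l$ for every $l\in\mathbb Z$. By (12), the infimum $\beta_-$ and supremum $\beta_+$ of the $\beta_l$ are positive and finite. Also $P_{k+l}/P_k\to1$, because the increments of $P$ are $O(L)$. The bounds (10) supply uniform integrability and a summable majorant. Thus (9) becomes
$$
\sum_{i\le l<j}(\beta_i+\dots+\beta_{j-1})^{-4}=\tfrac13\qquad(l\in\mathbb Z).
$$
Separating the term $n=1$ gives
$$
\beta_l^{-4}+(\zeta-1)\beta_+^{-4}\le\tfrac13\le\beta_l^{-4}+(\zeta-1)\beta_-^{-4}.
$$
Taking extrema over $l$ yields $(2-\zeta)(\beta_-^{-4}-\beta_+^{-4})\le0$. Since $\zeta<2$, all $\beta_l$ are equal. Hence
$$
b_k/a_k\to\beta:=(3\zeta)^{1/4}. \tag{15}
$$

**Spring constants.** By uniform integrability, $b_k/r_k\to1$ in $L^2$, so $\langle X_k/r_k\rangle\sim P_k/b_k$. The right side of (11) is $O(q_k\,ga_k^{-5})$. Therefore
$$
a_k^5\langle S_k/r_k\rangle\to\frac1{3\beta}=\zeta\beta^{-5}.
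$$
By Fatou's lemma, the terms with $n\ge2$ contribute at least $(\zeta-1)\beta^{-5}$. Thus $\limsup b_k^5\langle r_k^{-5}\rangle\le1$. Jensen's inequality now gives, for fixed $n$ and $i\le k<j$,
$$
\langle r_{ij}^{\pm5}\rangle\sim(nb_k)^{\pm5}.
$$
By (10) and dominated convergence,
$$
\kappa_k^+\sim\bar\kappa:=12\zeta g/b_k^5\asymp N^2. \tag{16}
$$

**Part (a).** Interpolate $P_k/NL$ linearly as a function of $k/N$. These functions are uniformly Lipschitz, concave and $\asymp\min(s,1-s)$. By (8) and (15), every limit $p$ solves $p''=-(3\zeta/p)^{1/4}$.

The function $Y=-p'$ is the limit of $y_k/L$, and $Y'$ is the limit of $Nb_k/L$. The equation has the first integral $Y^2/2+4\zeta/Y'^3$, and $Y'\to\infty$ at both ends. So $ds/dY=[(R^2-Y^2)/8\zeta]^{1/3}$ with $R=Y(1)=-Y(0)$. The condition that $s$ runs from $0$ to $1$ fixes $R$, so the limit is unique.

Finally, $Nb_l/L\lesssim(N/l_*)^{1/3}$. Dominated convergence in $y_N=\frac12\sum_lb_l$ gives $y_N/L\to R$.

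**Part (b), lower bound.** Fix $\eta>0$. Choose $\varepsilon>0$ so small that, for large $N$, the ratios $b_l/b_k$ and $\kappa_l^+/\bar\kappa$ lie within $\eta$ of one on the window $J=\{l:|l-k|\le\varepsilon N\}$.

Let $\omega_0$ be a large constant and $\omega_0\le\omega\le N/\omega_0$. With $\xi=\sqrt{\bar\kappa}/\omega$, take
$$
f_l=\big(e^{-|l-k|/\xi}-e^{-\lfloor\varepsilon N\rfloor/\xi}\big)_+ .
$$
Then $|f|^2\le1+\xi$ and $\sum_ld_l^2\le1/\xi$. If $\omega_0$ is large enough, also $f_k\ge1-\eta$. Thus (13) gives
$$
G_k^+\ge\frac{1-O(\eta)}{2\omega\sqrt{\bar\kappa}},\qquad
\frac1\pi\int_0^\infty G_k^+\,d\omega\ge(1-O(\eta))\frac{\ln N}{2\pi\sqrt{\bar\kappa}} .
$$

**Part (b), upper bound.** Choose $n_0$ with $\sum_{n>n_0}n^{-3}<\eta$. For sequences on $\mathbb Z$ define
$$
F(f)=12g\,b_k^{-5}\sum_{n\le n_0}n^{-5}\sum_l(f_{l+n}-f_l)^2 .
$$
Let $\chi_l=(1-2|l-k|/\varepsilon N)_+$. We have $\chi_jf_j-\chi_if_i=\chi_j(f_j-f_i)+f_i(\chi_j-\chi_i)$ and $\bar\kappa\asymp N^2$. Together with the limits of the spring constants, this gives
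$$
F(\chi f)\le(1+O(\eta))\,f\cdot W^-f+C_\eta|f|^2 .
$$
For $\omega\ge\omega_0$, with $\omega_0$ large, the last term is at most $\eta\omega^2|f|^2$. Since $(\chi f)_k=f_k$, the Fourier transform on $\mathbb Z$ gives
$$
G_k^-\le(1+O(\eta))\int_{-\pi}^{\pi}\frac{d\theta/2\pi}{1+\omega^2+\Omega(\theta)^2},\qquad
\Omega^2=\frac{48g}{b_k^5}\sum_{n\le n_0}\frac{\sin^2(n\theta/2)}{n^5}.
$$
Here $\Omega^2\gtrsim\bar\kappa\theta^2$ on $[-\pi,\pi]$, and $\Omega^2=(1+O(\eta))\bar\kappa\theta^2$ for small $\theta$. By (14), the range $\omega\le\omega_0$ contributes only $O(\omega_0/N)$ to (4). Hence
$$
\sigma_k^2\le(1+O(\eta))\int_{-\pi}^\pi\frac{d\theta}{4\pi\sqrt{1+\Omega^2}}+O(\omega_0/N)\le(1+O(\eta))\frac{\ln N}{2\pi\sqrt{\bar\kappa}} .
$$
Let $\eta\to0$ and use $b_k^2\sqrt{\bar\kappa}=\pi/K$. This proves $\Lambda_k\sim K\ln N/2\pi^2$.

**Part (b), Gaussian law.** The two ends of (2) now have asymptotically equal $kk$ entries. So $(\langle A\rangle^{-1})_{kk}\sim2\sigma_k^2$. Put
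$$
v=\frac{\langle A\rangle^{-1}\delta_k}{(\langle A\rangle^{-1})_{kk}},\qquad Z=\frac{x_k-y_k}{\sigma_k},\qquad U=2\sigma_k\,v\cdot\nabla u .
$$
Integration by parts gives $\langle U\varphi(Z)\rangle=\langle\varphi'(Z)\rangle$, and in particular $\langle UZ\rangle=1$. It also gives $\langle U^2\rangle=2\sigma_k^2/(\langle A\rangle^{-1})_{kk}\to1$. Thus $\langle(U-Z)^2\rangle\to0$.

Consequently $\langle\varphi'(Z)-Z\varphi(Z)\rangle\to0$ for smooth, compactly supported $\varphi$. This identity characterizes the standard Gaussian. Weak convergence of log-concave densities to a continuous density implies uniform convergence [21].

**Part (c).** Write $b_k\rho(x)=\sum_jb_k\rho_j(x)$ at $x=y_k+tb_k$.

For $j\notin J$ we have $|x-y_j|\gtrsim L\ge\sqrt N$ and $\sigma_j<1$. By the exponential density bound, these terms sum to $o(1)$.

For $j\in J$ we have $\sigma_j\asymp\sigma_k$ and $|y_j-y_k|\asymp|j-k|b_k$. The same bound then controls the tails of the sum.

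For $|j-k|=o(N)$ we have $\sigma_j\sim\sigma_k$ and $y_j-y_k\sim(j-k)b_k$, and part (b) applies. If $K\ln N\to\tau\in(0,\infty)$, the sum therefore converges to
$$
\sum_{m\in\mathbb Z}\sqrt{\pi/\tau}\;e^{-\pi^2(t-m)^2/\tau}.
$$
Poisson summation gives the stated series. By Jacobi's triple product, its maximum is at $t=0$ and its minimum at $t=\frac12$. This gives the contrast.

If $K\ln N\to\infty$, the sum is a Riemann sum of a Gaussian and tends to one uniformly on $[0,1]$. If $K\ln N\to0$, it tends to zero at $t=\frac12$, while its integral over $[0,1]$ stays bounded below. ∎

## Appendix E: Proofs of the corollaries

**Corollary 1.** We have $q_1\le1$ exactly when $gN^{3/16}\ge1$. In that case $q_k=(gN^{3/16})^{-2/5}k_*^{-1/8}$. Since $k^{-1/8}\ln2k$ is bounded, Theorem 2 gives $\Lambda\asymp q_1$. If instead $q_1>1$, Theorem 1 gives $\Lambda_1\gtrsim1$. This proves the equivalence in (a).

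In the bulk, $q_k\asymp(g^2N)^{-1/5}$ if $g^2N\ge1$, and $q_k\gtrsim1$ otherwise. The same two theorems give (b).

For the contrast, let $x$ be the midpoint of $[y_k,y_{k+1}]$. Put $m=1+|j-k|$ and $b_N=b_{N-1}$. By Theorem 1, every gap between $y_j$ and $x$ is $\gtrsim m^{-1/3}b_j$. Hence $|x-y_j|\gtrsim m^{2/3}\sigma_j/\sqrt\Lambda$. Also $|x-y_j|\ge b_k/2$. The exponential density bound gives
$$
b_k\rho(x)\lesssim\sum_{m\ge1}e^{-cm^{2/3}/\sqrt\Lambda}\lesssim e^{-c/\sqrt\Lambda}.
$$
On the other hand, $\rho_k$ has mass at least $1/e-\Lambda$ on $[y_k,y_{k+1}]$. So $b_k\rho_{\max}\gtrsim1$. ∎

**Corollary 2.** Here $\Lambda\lesssim N^{-2\epsilon/5}$. Let $I_k$ be the set of points closer to $y_k$ than to any other $y_j$. Let $\psi'$ be $\psi$ restricted to the event that $x_k\in I_k$ for all $k$. Then $\|\psi-\psi'\|^2\lesssim Ne^{-c/\sqrt\Lambda}$.

The two one-body density matrices differ in trace norm by at most $2N\|\psi-\psi'\|$, which tends to zero. That of $\psi'$ is a direct sum over the cells $I_k$. Its $k$th block is nonnegative and bounded pointwise by
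$$
\gamma_k(x,x')=\int\psi(x,z)\psi(x',z)\,dz,\qquad z=(x_j)_{j\ne k}.
$$

Let $p_z$ be the conditional density of $x_k$ given $z$, with mean $m_z$ and variance $s_z^2$. For an independent copy $z'$ of $z$,
$$
\operatorname{tr}\gamma_k^2=\mathbb E\Big(\int\sqrt{p_zp_{z'}}\,dx\Big)^2\le\mathbb E\Big[\pi s_z\int p_zp_{z'}\Big(1+\frac{(x-m_z)^2}{s_z^2}\Big)dx\Big]\le2\pi\|\rho_k\|_\infty\,\mathbb E s_z .
$$
The first inequality is Cauchy–Schwarz, and the second uses $\mathbb E_{z'}p_{z'}=\rho_k$.

For $k<N$, we have $\mathbb Es_z^2\le\operatorname{Var}r_k\lesssim\kappa_k^{-1/2}$ by (3). Also $\|\rho_k\|_\infty\lesssim1/\sigma_k$. Theorem 2 thus gives $\operatorname{tr}\gamma_k^2\lesssim(\ln2k_*)^{-1/2}$. The case $k=N$ follows by reflection.

Summing over $k$ proves the first bound. The second follows from $\sum_{i\le N}\lambda_i\le(N\sum_i\lambda_i^2)^{1/2}$. ∎
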